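\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bW}{\bar W}
\newcommand{\bV}{\bar V}
\newcommand{\bU}{\bar U}
\newcommand{\bO}{\bar\Omega}

\begin{document}

\title[A short proof of blowup for the gCLM and HL models]{A short proof of asymptotically self-similar blowup for the generalized Constantin--Lax--Majda model and the 1D Hou--Luo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Li recently proved that the generalized Constantin--Lax--Majda model, for every $a\le1$, and the 1D Hou--Luo model blow up in an asymptotically self-similar way from $C_c^\infty$ data. We give a shorter proof that handles both models, and all three types of profile, in one argument. It uses a single damping estimate, in a weighted $L^p$ space with $p$ large. The derivative of the perturbation is allowed to grow exponentially, and interpolation still yields uniform decay.
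\end{abstract}

\maketitle

\section{Introduction}

\subsection{Asymptotically self-similar blowups of the gCLM model}
Let $H$ be the Hilbert transform on $\R$, with kernel $1/(\pi(x-y))$. The generalized Constantin--Lax--Majda (gCLM) model is
\begin{equation}\label{eq:gclm}
\omega_t+au\omega_x=u_x\omega,\qquad u_x=H\omega,\qquad u(0,t)=0 .
\end{equation}
It imitates the interplay of transport and vortex stretching in the 3D Euler equations. The cases $a=0$ and $a=1$ are due to Constantin, Lax and Majda \cite{CLM} and De Gregorio \cite{DG}, and the whole family to Okamoto, Sakajo and Wunsch \cite{OSW}.

An exact self-similar blowup is a solution $(T-t)^{-1}\bO\big(x/(T-t)^\gamma\big)$. A blowup is \emph{asymptotically self-similar} if
\[
\omega(x,t)=(T-t)^{-1}\Omega\big(x/(T-t)^\gamma,t\big)
\]
and $\Omega(\cdot,t)$ converges, as $t\to T$, to a rescaled copy of such a profile $\bO$. Blowups of this kind from smooth data were first obtained for $a$ near $0$ \cite{EGM,CHH1}, for $a$ near $1/2$ \cite{Chen20} and, with computer assistance, for $a=1$ \cite{CHH1}. Huang, Qin, Wang and Wei \cite{HQWW1} then constructed a profile for every $a\le1$. It has an algebraic tail if $\gamma>0$, a Gaussian tail if $\gamma=0$, and compact support with limited smoothness at the edge if $\gamma<0$. Huang and Li \cite[Theorem 1.1]{HL} showed that each of these profiles is reached from $C_c^\infty$ data. We reprove their theorem in the following quantitative form.

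\begin{theorem}\label{thm:gclm}
Let $a\le1$, and let $(\bO,\gamma)$ be the profile and exponent given by \cite{HQWW1}. There are a nonzero odd $\omega_0\in C_c^\infty(\R)$ and constants $T,\ell,\epsilon,C>0$ such that the solution of \eqref{eq:gclm} with datum $\omega_0$ is smooth for $0\le t<T$ and satisfies
\begin{equation}\label{eq:main1}
\sup_{x\in\R}\big|(T-t)\,\omega\big((T-t)^\gamma x,t\big)-\bO(\ell x)\big|\le C(T-t)^\epsilon .
\end{equation}
In particular, it blows up at time $T$ in an asymptotically self-similar way.
\end{theorem}

\subsection{Asymptotically self-similar blowup of the 1D Hou--Luo model}
The Hou--Luo (HL) model \cite{LH},
\begin{equation}\label{eq:hl}
\omega_t+u\omega_x=\theta_x,\qquad \theta_t+u\theta_x=0,\qquad u_x=H\omega,\qquad u(0,t)=0,
\end{equation}
is a model for axisymmetric Euler flow along a solid wall. Finite-time blowup was proved in \cite{CHKLSY}, and asymptotically self-similar blowup, with computer assistance, in \cite{CHH2}. A profile was constructed analytically in \cite{HQWW2}. From it Huang and Li \cite[Theorem 1.2]{HL} obtained a proof without computer assistance. Our argument gives this theorem as well.

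\begin{theorem}\label{thm:hl}
Let $(\bO,\bar\Theta,\gamma)$ be the profiles and exponent given by \cite{HQWW2}. There are data $(\omega_0,\theta_0)$, with $\omega_0,\theta_{0,x}\in C_c^\infty(\R)$ nonzero and odd, and constants $T,\ell,\epsilon,C>0$ such that the solution of \eqref{eq:hl} is smooth for $0\le t<T$ and satisfies \eqref{eq:main1} together with
\[
\sup_{x\in\R}\big|(T-t)^2\,\theta_x\big((T-t)^\gamma x,t\big)-\bar\Theta'(\ell x)\big|\le C(T-t)^\epsilon .
\]
\end{theorem}

\subsection{The method and its relation to earlier work}
The proof in \cite{HL} works in a weighted $L^2$ space and a weighted $H^1$ space. It needs damping in both, because the nonlinear term loses a derivative. The $H^1$ estimate in turn needs bounds on second derivatives of the profile. When $\gamma<0$ it also needs a second normalization, which pins the edge of the support, and a study of the profile there. The cases $\gamma\ge0$ and $\gamma<0$ and the HL model are treated separately.

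We prove no damping estimate for derivatives. Two observations make this possible.
\begin{enumerate}
\item In a weighted $L^p$ space the damping rate $\lambda$ can be taken independent of $p$, for $p$ large. The ordinary energy estimate bounds the derivative in $L^2$ by $C\e^{\Lambda s}$, where $s$ is the rescaled time and $\Lambda$ is also independent of $p$. If $p\lambda>2\Lambda$, interpolation turns decay in $L^p$ into decay in $L^\infty$.
\item The nonlinear solution need not be compared with the linear one in norm. The energy estimate controls everything except a compact term, so a weak comparison suffices, and there the lost derivative falls on the test function.
\end{enumerate}
As a result only the first derivative of the profile enters, and the sign of $\gamma$ plays no role. In addition, compactness follows from one pointwise bound instead of Hilbert--Schmidt estimates, and the shooting step needs no adapted inner product or transversality.

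The overall plan remains that of \cite{HL}. From that paper we take the singular weight that varies quickly along the flow, the splitting into a damped and a compact operator, the commutation of the weight with $H$ (used there for the HL model), and the compactly supported correction directions. Related finite-codimensional arguments appear in \cite{MRRS} for compressible fluids, in \cite{Chen26,SWZZ} for the Euler equations, and in \cite{HQS} for the periodic gCLM model. Playing a low norm against crude exponential growth of a derivative is familiar from instability proofs for 2D Euler \cite{BGS,Lin}. Observation (2) is in the spirit of Keller and Liverani \cite{KL}, and the shooting step uses the classical Lyapunov--Perron formula.

Besides textbook analysis, we rely only on local well-posedness and on the existence theorems for the profiles, as does \cite{HL}. No result of \cite{HL} is used. That paper also obtains decay in weighted $H^1$ as an intermediate step. We do not recover this, and the two theorems do not require it.

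\subsection{Organization of the paper}
Section~\ref{sec:rescaling} writes both models as one system and collects what we need about the profiles. Section~\ref{sec:stability} proves finite-codimensional stability and deduces Theorems~\ref{thm:gclm} and~\ref{thm:hl}. Appendix~\ref{app} verifies the properties of the profiles. Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_p$ is the $L^p$ norm, and $p'=p/(p-1)$.

\section{Dynamic rescaling formulation and exact self-similar blowups}\label{sec:rescaling}

\subsection{Dynamic rescaling formulation}
Both models are systems for an $\R^m$-valued function $z$ with first component $z_1=\omega$:
\begin{equation}\label{eq:system}
z_t+auz_x=(N+u_xQ)z,\qquad u_x=Hz_1,\qquad u(0,t)=0 .
\end{equation}
We attach to each model a matrix $D$ of scaling exponents and a number $k$. For the gCLM model,
\[
z=\omega,\qquad N=0,\qquad Q=1,\qquad D=1,\qquad k=a-1 .
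\]
For the HL model, $a=k=1$ and
\[
z=\begin{pmatrix}\omega\\ \theta_x/\nu\end{pmatrix},\qquad
N=\begin{pmatrix}0&\nu\\0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0\\0&-1\end{pmatrix},\qquad
D=\begin{pmatrix}1&0\\0&2\end{pmatrix},
\]
where the constant $\nu>0$ is fixed below. In both cases
\begin{equation}\label{eq:QD}
Q+kD=aI .
\end{equation}

We use the classical local theory (cf.\ \cite{OSW,CHKLSY}) in the following form. Every odd $C_c^\infty$ datum generates a unique maximal solution of \eqref{eq:system}, which is smooth, odd and compactly supported. The solution continues as long as $\|z\|_\infty+\|u_x\|_\infty$ stays bounded. Within a finite-dimensional family of such data, it depends continuously on the datum in every $H^j$. These facts come from the usual energy inequality
\[
\tfrac{\mathrm d}{\mathrm dt}\|z\|_{H^j}\le C_j\big(1+\|z\|_\infty+\|u_x\|_\infty\big)\|z\|_{H^j},
\]
the $L^2$ estimate for differences, and the transport of the support by a velocity with $|u|\le|x|\,\|u_x\|_\infty$.

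Given $\gamma\in\R$ and a function $c(s)$, put
\begin{equation}\label{eq:change}
t'(s)=\alpha(s),\qquad \alpha'(s)=c(s)\alpha(s),\qquad W(x,s)=\alpha(s)^D\,z\big(\e^{-\gamma s}x,t(s)\big),
\end{equation}
with $t(0)=0$ and $\alpha(0)=1$. Here $\alpha^D$ is the diagonal matrix with entries $\alpha^{D_{jj}}$. Then \eqref{eq:system} becomes
\begin{equation}\label{eq:rescaled}
W_s+(\gamma x+aU)W_x=(N+U_xQ+cD)W,\qquad U_x=HW_1,\qquad U(0,s)=0 .
\end{equation}
Self-similar profiles are the steady states $\bW$ of \eqref{eq:rescaled} with $c=-1$. We write $\bO=\bW_1$, and $\bW_2=\bar\Theta'/\nu$ for the HL model. The steady equation reads
\begin{equation}\label{eq:steady}
\bV\bW_x=M\bW,\qquad\text{where}\quad \bV=\gamma x+a\bU,\quad M=N+\bU_xQ-D .
\end{equation}

\subsection{Existence of the steady states}
We need only the following part of \cite[Theorem 2.1]{HQWW1} and \cite[Theorem 1.1]{HQWW2}.

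\begin{theorem}[Huang, Qin, Wang and Wei]\label{thm:profiles}
For the gCLM model with any $a\le1$, and for the HL model, there are $\gamma\in\R$ and an odd continuous function $\bW$ that solves \eqref{eq:steady} almost everywhere and has the following properties.
\begin{enumerate}
\item $\bW$ is smooth near the origin, and $|\bW(x)|\le C(1+|x|)^{-\beta}$ for some $\beta>0$.
\item Each component has the form $\bW_j=\mp xq_j$, where $q_j(0)>0$ and $q_j$ is nonincreasing in $x$ and convex in $x^2$ on $[0,\infty)$. The sign is $-$ for the gCLM model and $+$ for the HL model.
\item For the HL model, $\gamma>2$.
\end{enumerate}
\end{theorem}

From now on $\bW$, $\gamma$ and $\beta$ are fixed. For the HL model we take $\nu=\min\{1,\gamma/2-1\}$.

\subsection{Further properties of the steady states}
Let $\mu(x)$ be the largest eigenvalue of the symmetric part of $M(x)$, and set
\[
d(x)=\mu(x)-\frac{2\bV(x)}{x(1+x^2)},\qquad Z=\{0,\infty\}\cup\{x>0:\bV(x)=0\}.
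\]
Thus $d$ is the local growth rate measured with the weight $1+x^{-2}$, and $Z$ is the set of rest points of the flow of $\bV$ on $[0,\infty]$. The next lemma, proved in Appendix~\ref{app}, says that there is damping at every rest point. It takes the place of the outgoing property used in \cite{HL}.

\begin{lemma}\label{lem:profile}
\textup{(a)} We have $|\bW_x|\le C(1+|x|)^{-1-\beta}$, and $\bU_x$ is continuous and tends to $0$ at infinity. In particular $\bV_x$, $d$ and $\bW$ extend continuously to $[0,\infty]$.

\textup{(b)} On $Z$ we have $d<0$ and $\bW=0$.
\end{lemma}

\section{Finite-codimensional stability analysis}\label{sec:stability}

Write
\[
f=W-\bW,\qquad h=Hf_1,\qquad h_0=h(0,s),\qquad v=\int_0^xh\dd y,
\]
and impose the normalization
\begin{equation}\label{eq:normalization}
c=-1+kh_0 .
\end{equation}
Since $h_0=\alpha\,u_x(0,t)-\bU_x(0)$, this makes \eqref{eq:change} a closed system of ODEs for $(t,\alpha)$. So the local theory carries over to $W$, and $W$ continues as long as $\|f\|_\infty+\|h\|_\infty$ stays bounded. By \eqref{eq:QD}, equation \eqref{eq:rescaled} becomes the autonomous equation
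\begin{equation}\label{eq:W}
W_s+(\bV+av)W_x=\big(M+(h-h_0)Q+ah_0\big)W .
\end{equation}
Call a datum \emph{admissible} if it is odd, lies in $C_c^\infty$, and has the same derivative at $0$ as $\bW$. Differentiating \eqref{eq:W} at the origin gives
\[
\partial_sW_x(0,s)=\big(M(0)-\bV_x(0)\big)W_x(0,s),
\]
and $\bW_x(0)$ is a stationary solution of this ODE. Hence admissibility is preserved, and $f=O(x^3)$ at the origin. All solutions below have admissible data.

\subsection{Choice of the exponent and the singular weight}
The following crude bound is our only estimate of a derivative.

\begin{lemma}\label{lem:crude}
There is $\Lambda\ge0$, depending only on the model and the profile, such that $\|W_x(s)\|_2\le\e^{\Lambda s}\|W_x(0)\|_2$ as long as $\|f\|_\infty+\|h\|_\infty\le1$.
\end{lemma}

\begin{proof}
With $V=\gamma x+aU$, differentiating \eqref{eq:rescaled} gives
\[
\partial_sW_x+VW_{xx}=(N+U_xQ+cD-V_x)W_x+(H\partial_xW_1)\,QW .
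\]
The quantities $U_x$, $V_x$, $c$ and $W$ are uniformly bounded, and $H$ is an isometry of $L^2$. Multiply by $W_x$ and integrate by parts.
\end{proof}

The set $Z$ is compact in $[0,\infty]$, so there is $\lambda>0$ with $d<-6\lambda$ on $Z$. Now fix $p\ge2$ so large that
\begin{equation}\label{eq:p}
p\beta>1,\qquad p\lambda\ge\|\bV_x\|_\infty,\qquad p\lambda\ge4\Lambda .
\end{equation}
Let $X=L^p((0,\infty);\R^m)$, with norm $\|\cdot\|$. We identify its elements with odd functions on $\R$. By Young's inequality and the boundedness of $H$ on $L^p$, there is $C_0$ such that
\begin{equation}\label{eq:young}
\int_0^\infty|Q\bW|\,|HF_1|\,|F|^{p-1}\dd x\le\lambda\|F\|^p+C_0\int_0^\infty|\bW|^{p'}|F|^p\dd x,\qquad F\in X.
\end{equation}
The function $d+\bV_x/p+C_0|\bW|^{p'}$ is continuous on $[0,\infty]$. By Lemma~\ref{lem:profile} and \eqref{eq:p}, it is less than $-5\lambda$ on $Z$, and hence on a neighborhood of $Z$. Outside that neighborhood $\bV^2/(1+x^2)^2$ has a positive lower bound. So we can fix $\kappa>0$ with
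\begin{equation}\label{eq:kappa}
d+\frac{\bV_x}{p}+C_0|\bW|^{p'}-\frac{\kappa\bV^2}{(1+x^2)^2}\le-5\lambda\qquad\text{on }(0,\infty).
\end{equation}
Our weight is
\[
\varphi(x)=(1+x^{-2})\exp\Big(-\kappa\int_0^x\frac{\bV(y)}{(1+y^2)^2}\dd y\Big).
\]
Since $|\bV|\le Cx$, it satisfies
\begin{equation}\label{eq:weight}
C^{-1}\le\frac{\varphi}{1+x^{-2}}\le C,\qquad |x\varphi'|\le C\varphi,\qquad |(x^2\varphi)'|\le Cx .
\end{equation}

Put $F=\varphi f$, which belongs to $X$. Subtracting \eqref{eq:steady} from \eqref{eq:W} and multiplying by $\varphi$, we obtain
\begin{equation}\label{eq:F}
F_s+(\bV+av)F_x=B_0F+KF+\mathcal EF,
\end{equation}
where
\begin{align*}
B_0F&=(M+\bV\varphi'/\varphi)F+(HF_1)\,Q\bW,\\
KF&=\big[\varphi(h-h_0)-HF_1\big]Q\bW+a\varphi\,(h_0\bW-v\bW_x),\\
\mathcal E&=(h-h_0)Q+ah_0+av\varphi'/\varphi .
\end{align*}
The operator $B_0$ is bounded on $X$. Since $|v|\le x\|h\|_\infty$, we have $\|\mathcal E\|_\infty\le C\|h\|_\infty$.

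\subsection{Linear stability estimates}
We regard $K$ as a linear operator on all of $X$. For this we set $f=F/\varphi$, $h=Hf_1$ and $v=\int_0^xh$, and we interpret $h_0$ as $-\frac2\pi\int_0^\infty f_1(y)y^{-1}\dd y$.

\begin{lemma}\label{lem:compact}
The operator $K$ is compact on $X$.
\end{lemma}

\begin{proof}
Let $b=x^2\varphi$. By \eqref{eq:weight}, $y/b(y)$ belongs to $L^{p'}(0,\infty)$, so $|h_0|\le C\|F\|$. Oddness gives
\[
HF_1(x)=\frac2\pi\,\mathrm{P.V.}\!\int_0^\infty\frac{yF_1(y)}{x^2-y^2}\dd y,\qquad
h(x)-h_0=\frac2\pi\,\mathrm{P.V.}\!\int_0^\infty\frac{x^2f_1(y)}{y(x^2-y^2)}\dd y .
\]
Therefore
\[
\mathcal R(x):=\varphi(h-h_0)-HF_1=\frac2\pi\int_0^\infty\frac{b(x)-b(y)}{x^2-y^2}\,\frac{y}{b(y)}\,F_1(y)\dd y .
\]
The difference quotient is bounded because $|b'|\le Cx$. Hence $|\mathcal R(x)|\le C\|F\|$. Since $\varphi(x)\le C\varphi(y)$ for $y\le x$, we also have
\[
\varphi(x)\,|v(x)-h_0x|\le C\int_0^x|HF_1+\mathcal R|\dd y\le C(1+x)\|F\| .
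\]
Now write
\[
KF=\mathcal R\,Q\bW+ah_0\,\varphi\,(\bW-x\bW_x)-a\varphi\,(v-h_0x)\bW_x .
\]
As $\bW-x\bW_x=O(x^3)$ at the origin, Lemma~\ref{lem:profile}(a) yields
\[
|KF(x)|\le C(1+x)^{-\beta}\|F\| .
\]
Thus $F\mapsto KF(x)$ is a bounded linear map to $\R^m$ for almost every $x$, and $(1+x)^{-\beta}\in L^p$. If $F_n\rightharpoonup0$, then $KF_n\to0$ almost everywhere, and in $X$ by dominated convergence. Since $X$ is reflexive, $K$ is compact.
\end{proof}

Let $\Phi_s$ be the flow of $\bV$. It is a group of $C^1$ diffeomorphisms of $(0,\infty)$, because $\bV(0)=0$ and $\bV_x$ is continuous and bounded. The operator $F\mapsto-(\bV F)_x$ generates a strongly continuous group on $X$, whose adjoint is $\psi\mapsto\psi\circ\Phi_s$. By the bounded perturbation theorem \cite[III.1.3]{EN}, the operators
\[
-\bV\partial_x+B_0\qquad\text{and}\qquad-\bV\partial_x+B_0+K
\]
generate strongly continuous semigroups $S_0(s)$ and $S(s)$. The second is the linearized evolution.

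\begin{lemma}\label{lem:damping}
We have $\|S_0(s)\|\le\e^{-4\lambda s}$. Moreover, there is $\sigma_0>0$ such that, as long as $\|h\|_\infty\le\sigma_0$, solutions of \eqref{eq:F} satisfy
\begin{equation}\label{eq:energy}
\|F(s)\|\le\e^{-3\lambda s}\|F(0)\|+\int_0^s\e^{-3\lambda(s-r)}\|KF(r)\|\dd r .
\end{equation}
In particular, $\|F(s)\|\le\e^{\|K\|s}\|F(0)\|$.
\end{lemma}

\begin{proof}
Suppose $F_s+VF_x=G$, where $V$ vanishes at $x=0$ and $V_x$ is continuous and bounded. Changing variables along the flow of $V$ gives
\[
\frac1p\frac{\mathrm d}{\mathrm ds}\|F\|^p=\int_0^\infty\Big(\frac{V_x}{p}|F|^p+|F|^{p-2}F\cdot G\Big)\dd x .
\]
By the choice of $\varphi$ we have $\mu+\bV\varphi'/\varphi=d-\kappa\bV^2/(1+x^2)^2$. So \eqref{eq:young} and \eqref{eq:kappa} give
\[
\int_0^\infty\Big(\frac{\bV_x}{p}|F|^p+|F|^{p-2}F\cdot B_0F\Big)\dd x\le-4\lambda\|F\|^p .
\]
This proves the bound on $S_0$. For \eqref{eq:F}, the terms $av_x=ah$ and $\mathcal E$ add at most $C\|h\|_\infty\|F\|^p$, and $KF$ adds at most $\|KF\|\|F\|^{p-1}$. Choosing $C\sigma_0\le\lambda$ gives \eqref{eq:energy}. The last assertion follows from Gr\"onwall's inequality.
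\end{proof}

\begin{lemma}\label{lem:dichotomy}
There are numbers $\lambda<\eta<\eta_1<2\lambda$ and a bounded finite-rank projection $\Pi$ on $X$, commuting with every $S(s)$, such that $S(1)$ is invertible on $E=\Pi X$ and
\[
\|S(s)(I-\Pi)\|\le C\e^{-\eta_1s}\quad(s\ge0),\qquad \lim_{n\to\infty}\e^{-\eta n}\big\|(S(n)|_E)^{-1}\big\|=0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compact} and dominated convergence, the operator
\[
S(1)-S_0(1)=\int_0^1S(1-r)KS_0(r)\dd r
\]
sends weakly null sequences to null sequences, so it is compact. Also $\|S_0(1)\|\le\e^{-4\lambda}$. By Fredholm theory, the spectrum of the complexification of $S(1)$ in $\{|\zeta|>\e^{-4\lambda}\}$ consists of isolated eigenvalues of finite algebraic multiplicity. Choose $\eta\in(\lambda,2\lambda)$ so that the circle $|\zeta|=\e^{-\eta}$ misses the spectrum. Let $\Pi$ be the Riesz projection for the part of the spectrum outside this circle. That part is finite and symmetric about the real axis, so $\Pi$ is real and has finite rank. The spectral radius of $S(1)$ on $\ker\Pi$ is less than $\e^{-\eta}$, and that of $(S(1)|_E)^{-1}$ is less than $\e^{\eta}$. The spectral radius formula and the boundedness of $S(s)$ for $s\in[0,1]$ give both claims.
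\end{proof}

\subsection{Nonlinear estimates}
We now compare the nonlinear and linear evolutions, but only through the compact operators $K$ and $\Pi$.

\begin{lemma}\label{lem:weak}
For all $\tau,\varepsilon>0$ there is $\sigma>0$ with the following property. If $F$ solves \eqref{eq:F} and $\|h\|_\infty\le\sigma$ on $[0,\tau]$, then $G(s)=F(s)-S(s)F(0)$ satisfies
\[
\|\Pi G(\tau)\|+\int_0^\tau\|KG(s)\|\dd s\le\varepsilon\|F(0)\| .
\]
\end{lemma}

\begin{proof}
Let $B=\bV_x+B_0+K$, a bounded operator. Then $S$ is generated by $F\mapsto-(\bV F)_x+BF$, and \eqref{eq:F} reads
\[
F_s+(\bV F)_x=BF+(\mathcal E+ah)F-(avF)_x .
\]
Fix $s\in[0,\tau]$ and $\psi\in C_c^1((0,\infty);\R^m)$, and put $\psi^r=\psi\circ\Phi_{s-r}$, so that $\partial_r\psi^r+\bV\partial_x\psi^r=0$. Test the equation against $\psi^r$ and subtract Duhamel's formula for $S(s)F(0)$. This gives
\begin{equation}\label{eq:tested}
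\la G(s),\psi\ra-\int_0^s\la G(r),B^*\psi^r\ra\dd r=\int_0^s\Big(\la(\mathcal E+ah)F,\psi^r\ra+\la avF,\partial_x\psi^r\ra\Big)\dd r .
\end{equation}
If $\sigma\le\sigma_0$, then by Lemma~\ref{lem:damping} the right side is at most $C_{\psi,\tau}\,\sigma\|F(0)\|$ in absolute value.

Suppose the lemma fails, and take counterexamples $F_n$ with $\sigma=\sigma_n\to0$. By Lemma~\ref{lem:damping}, $F_n(0)\ne0$, and the functions
\[
G_n(s)=\frac{F_n(s)-S(s)F_n(0)}{\|F_n(0)\|}
\]
are bounded in $X$, uniformly in $n$ and $s\in[0,\tau]$. With $G_n$ in place of $G$, the left side of \eqref{eq:tested} tends to zero for every $\psi\in C_c^1$. By density the same holds for every $\psi\in L^{p'}$. Fatou's lemma then shows that $P(s,\psi)=\limsup_n|\la G_n(s),\psi\ra|$ satisfies
\[
P(s,\psi)\le\int_0^sP(r,B^*\psi^r)\dd r,\qquad P(s,\psi)\le C\|\psi\|_{p'} .
\]
Since $\|B^*\psi^r\|_{p'}\le C\|\psi\|_{p'}$, iteration gives $P(s,\psi)\le C\|\psi\|_{p'}(Cs)^j/j!$ for every $j$. Hence $G_n(s)\rightharpoonup0$ for each $s$. By compactness, $\Pi G_n(\tau)\to0$ and $KG_n(s)\to0$ in norm. Dominated convergence gives $\int_0^\tau\|KG_n\|\dd s\to0$, a contradiction.
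\end{proof}

\begin{proposition}\label{prop:step}
There are an integer $\tau\ge1$ and a constant $C_1$ such that, with $\rho=\e^{-\eta\tau}$ and $A=S(\tau)|_E$, we have $\|A^{-1}\|\le(2\rho)^{-1}$ and the following holds. For every $\varepsilon>0$ there is $\sigma\in(0,\min\{1,\sigma_0\})$ such that every solution with $\|h\|_\infty\le\sigma$ on $[0,\tau]$ satisfies
\begin{align}
\|F(\tau)\|&\le\tfrac12\rho\,\|F(0)\|+C_1\|\Pi F(0)\|,\label{eq:step1}\\
\|\Pi F(\tau)-A\Pi F(0)\|&\le\varepsilon\|F(0)\| .\label{eq:step2}
\end{align}
\end{proposition}

\begin{proof}
For any $\tau$, estimate \eqref{eq:step2} is contained in Lemma~\ref{lem:weak}. Insert
\[
F(r)=S(r)(I-\Pi)F(0)+S(r)\Pi F(0)+G(r)
\]
into the integral in \eqref{eq:energy}. Since $\eta_1<3\lambda$, Lemmas~\ref{lem:dichotomy} and~\ref{lem:weak} give
\[
\|F(\tau)\|\le(C\e^{-\eta_1\tau}+\varepsilon)\|F(0)\|+C_1\|\Pi F(0)\|,
\]
where $C$ is independent of $\tau$ and $C_1=\tau\|K\|\sup_{r\le\tau}\|S(r)\|$. By Lemma~\ref{lem:dichotomy} we can fix $\tau$ so large that $C\e^{-\eta_1\tau}\le\rho/4$ and $\|A^{-1}\|\le(2\rho)^{-1}$. We may assume $\varepsilon\le\rho/4$, and \eqref{eq:step1} follows.
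\end{proof}

\subsection{Finite-dimensional shooting}
The functions $\varphi g$ with $g\in C_c^\infty((0,\infty);\R^m)$ are dense in $X$. Their images under $\Pi$ therefore fill the finite-dimensional space $E$. So there is a linear map $J:E\to C_c^\infty((0,\infty);\R^m)$ with $\Pi(\varphi Jy)=y$. We extend $Jy$ to $\R$ as an odd function.

\begin{theorem}\label{thm:stability}
For every $R\ge1$ there is $\delta>0$ with the following property. Let $W_0$ be admissible, let $F_0=\varphi(W_0-\bW)$, and suppose that $\|F_0\|\le\delta$ and $\|\partial_xW_0\|_2\le R$. Then there is $y\in E$, with $\|y\|\le\delta$, such that the solution of \eqref{eq:W} with datum $W_0+J(y-\Pi F_0)$ is global and satisfies
\begin{equation}\label{eq:decay}
\|f(s)\|_\infty+\|h(s)\|_\infty\le\e^{-\eta s/4},\qquad s\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\B=\{y\in E:\|y\|\le\delta\}$. For $y\in\B$ consider the solution with the stated datum. It satisfies $\Pi F(0)=y$ and $\|F(0)\|\le C_2\delta$, where $C_2$ is independent of $\delta$ and may be taken larger than $2C_1/\rho$. For small $\delta$ we also have $\|W_x(0)\|_2\le2R$. Let $\sigma$ be given by Proposition~\ref{prop:step} with $\varepsilon=\rho/C_2$. The number $\delta$ is chosen last.

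Write $y_j=\Pi F(j\tau)$. Let $\B_n$ be the set of $y\in\B$ for which the solution exists on $[0,n\tau]$ and $\|y_j\|\le\delta\rho^j$ for $0\le j\le n$. In particular $\B_0=\B$.

\smallskip
\emph{Step 1: bootstrap.} Let $y\in\B_n$. Suppose that the solution exists and satisfies $\|f\|_\infty+\|h\|_\infty\le\sigma$ on $[0,s_*]$, where $s_*\le(n+1)\tau$. Applying \eqref{eq:step1} on successive intervals of length $\tau$, and using $\frac12\rho C_2+C_1\le\rho C_2$, we get
\begin{equation}\label{eq:discrete}
\|F(j\tau)\|\le C_2\delta\rho^j\qquad\text{whenever }j\tau\le s_* .
\end{equation}
Lemmas~\ref{lem:damping} and~\ref{lem:crude} and the boundedness of $H$ now give, on $[0,s_*]$,
\[
\|f\|_p+\|h\|_p\le C\delta\e^{-\eta s},\qquad \|f_x\|_2+\|h_x\|_2\le CR\e^{\Lambda s},
\]
with $C$ independent of $n$ and $\delta$. Integrating $\partial_x|g|^{1+p/2}$ gives the interpolation inequality
\[
\|g\|_\infty\le C\|g\|_p^{\frac p{p+2}}\|g_x\|_2^{\frac2{p+2}} .
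\]
By \eqref{eq:p} and $\eta>\lambda$ we have $(p\eta-2\Lambda)/(p+2)\ge\eta/4$. Hence
\begin{equation}\label{eq:improved}
\|f\|_\infty+\|h\|_\infty\le C\delta^{\frac p{p+2}}R^{\frac2{p+2}}\,\e^{-\eta s/4}\le\frac\sigma2\,\e^{-\eta s/4},
\end{equation}
once $\delta$ is small enough. At $s=0$ the same bound holds without any assumption. By continuity in $s$ and the continuation criterion, the solution exists on $[0,(n+1)\tau]$ and satisfies \eqref{eq:discrete} and \eqref{eq:improved} there.

\smallskip
\emph{Step 2: choice of $y$.} The difference $g$ of two solutions is odd with $g_x(0)=0$, so $\|\varphi g\|\le C\|g\|_{H^3}$. By Step 1 and continuous dependence, $y_{n+1}$ is therefore a continuous function on $\B_n$. By induction each $\B_n$ is closed. By \eqref{eq:step2} and \eqref{eq:discrete}, the continuous function $e_n(y)=y_{n+1}-Ay_n$ on $\B_n$ satisfies
\[
\|e_n(y)\|\le\varepsilon C_2\delta\rho^n=\delta\rho^{n+1}.
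\]
Extend $e_n$ continuously to $\B$ with the same bound, using Tietze's theorem followed by a radial retraction. (If $\B_n$ is empty, take $e_n=0$.) Since $\|A^{-1}\|\le(2\rho)^{-1}$, the series
\[
\Gamma(y)=-\sum_{j\ge0}A^{-j-1}e_j(y)
\]
converges uniformly and maps $\B$ into itself. By Brouwer's theorem, $\Gamma$ has a fixed point $y$. If this point lies in $\B_n$, then
\[
y_{n+1}=A^{n+1}y+\sum_{j\le n}A^{n-j}e_j(y)=-\sum_{j>n}A^{n-j}e_j(y).
\]
So $\|y_{n+1}\|\le\delta\rho^{n+1}\sum_{j>n}2^{n-j}=\delta\rho^{n+1}$, and $y\in\B_{n+1}$. Thus $y$ lies in every $\B_n$, and \eqref{eq:improved} gives \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gclm} and~\ref{thm:hl}]
Let $\chi$ be an even smooth cutoff, equal to $1$ near the origin and supported where $\bW$ is smooth. The function $(1-\chi)\bW$ lies in $L^p\cap L^\infty$ and its derivative lies in $L^2$. Truncating it at infinity and mollifying, we obtain odd functions $g_n\in C_c^\infty$ that converge to it in $L^p$, vanish in a fixed neighborhood of the origin, and have $\|\partial_xg_n\|_2$ bounded. The data $\chi\bW+g_n$ are admissible, and for large $n$ they satisfy the hypotheses of Theorem~\ref{thm:stability} with a fixed $R$.

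We obtain an odd $C_c^\infty$ datum whose rescaled solution is global and obeys \eqref{eq:decay}. Each of its components is nonzero, because its derivative at the origin is nonzero. Let $z$ be the solution of \eqref{eq:system} with this datum, and put $\epsilon=\eta/4$. By \eqref{eq:normalization} and \eqref{eq:decay}, $c=-1+O(\e^{-\epsilon s})$. Hence $T=\int_0^\infty\alpha\dd s$ is finite, and for some $\alpha_*>0$,
\[
\alpha(s)=\alpha_*\e^{-s}\big(1+O(\e^{-\epsilon s})\big),\qquad T-t(s)=\alpha_*\e^{-s}\big(1+O(\e^{-\epsilon s})\big).
\]
By \eqref{eq:change}, at $t=t(s)$,
\[
(T-t)^D\,z\big((T-t)^\gamma x,t\big)=\Big(\frac{T-t}{\alpha}\Big)^{\!D}\,W\big((\e^s(T-t))^\gamma x,s\big).
\]
Since $\bW$ and $x\bW_x$ are bounded, \eqref{eq:decay} shows that the right side equals $\bW(\ell x)+O((T-t)^\epsilon)$ uniformly in $x$, with $\ell=\alpha_*^\gamma$. In particular $(T-t)\|\omega(t)\|_\infty\to\|\bO\|_\infty>0$, so the solution blows up at $T$. This proves Theorem~\ref{thm:gclm}. For the HL model, $\omega=z_1$ and $\theta=\nu\int_0^xz_2\dd y$ solve \eqref{eq:hl}, which proves Theorem~\ref{thm:hl}.
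\end{proof}

\appendix
\section{Proof of the profile properties}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
(a) Let $q$ be one of the functions $q_j$. By Theorem~\ref{thm:profiles}, $0\le q\le C(1+x)^{-1-\beta}$. The function $\tilde q(r)=q(\sqrt r)$ is convex, nonincreasing and nonnegative. So it is locally Lipschitz on $(0,\infty)$, and $\frac r2|\tilde q'(r)|\le\tilde q(r/2)$. This means $x|q'(x)|\le4q(x/\sqrt2)$, and hence
\[
|(xq)'|\le5q(x/\sqrt2)\le C(1+x)^{-1-\beta}.
\]
In particular $\bO_x\in L^2$, and $\bO\in L^p$ for $p>\max\{1,1/\beta\}$. The same then holds for $\bU_x=H\bO$. So $\bU_x$ is uniformly continuous and tends to zero at infinity.

(b) Let $q=q_1$ and $g=\bU/x$. We first show that $g$ is monotone, a fact also used in \cite{HQWW1,HQWW2}. For $x,r>0$ put
\[
\zeta=\frac{2xr}{x^2+r^2},\qquad \xi=\log\Big|\frac{x+r}{x-r}\Big|=\operatorname{artanh}\zeta\ge\zeta+\frac{\zeta^3}{3}.
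\]
The velocity of the vorticity $-x\mathbf 1_{[-r,r]}$ is given by $\pi u=rx+\frac12(r^2-x^2)\xi$, and $\pi u_x=2r-x\xi$. Therefore
\[
\pi\Big(u_x-\frac ux\Big)=r\Big(1-\frac\xi\zeta\Big)\le-\frac{r\zeta^2}{3}\le-\frac43\,\frac{x^2}{(1+x^2)^2}\,\frac{r^3}{(1+r^2)^2}.
\]
Now $xq$ is the superposition of the functions $x\mathbf 1_{[-r,r]}$ with respect to the nonzero positive measure $-\mathrm dq(r)$. This integral converges in $L^p$ when $p\beta>1$. Since $xg'=\bU_x-\bU/x$, we conclude that for some $c_0>0$ and all $x>0$,
\begin{equation}\label{eq:monotone}
xg'\le-\frac{c_0x^2}{(1+x^2)^2}\quad\text{(gCLM)},\qquad\quad xg'\ge0\quad\text{(HL)}.
\end{equation}
The function $\bW$ vanishes at $0$ and $\infty$, so at these two points only the sign of $d$ is in question.

\smallskip
\emph{The gCLM model.} Here $\mu=\bU_x-1$, so $d(\infty)=-1$. Differentiating \eqref{eq:steady} at the origin gives $\mu(0)=\bV_x(0)$, that is, $1+\gamma=(1-a)g(0)$. Using $a\le1$ and \eqref{eq:monotone}, we get
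\begin{equation}\label{eq:key}
\mu-\frac{\bV}{x}=xg'+(1-a)\big(g-g(0)\big)\le-\frac{c_0x^2}{(1+x^2)^2}.
\end{equation}
At a positive zero of $\bV$ this gives $d=\mu<0$. By \eqref{eq:steady}, (a) and continuity, $|\mu\bO|\le C|\bV|$ everywhere, so $\bO$ vanishes at such a point.

It remains to treat the origin. In terms of $q$, equation \eqref{eq:steady} reads $\bV q'=(\mu-\bV/x)q$. For small $x>0$ we have $0\le-q'\le Cx$ and $q\ge q(0)/2$. So \eqref{eq:key} forces $\bV\ge x/C$. Thus $\bV_x(0)>0$, and $d(0)=\mu(0)-2\bV_x(0)=-\bV_x(0)<0$.

\smallskip
\emph{The HL model.} Differentiating the second component of \eqref{eq:steady} at the origin gives $\bV_x(0)=-2-\bU_x(0)$. Since also $\bV_x(0)=\gamma+\bU_x(0)$, we find $\bV_x(0)=\gamma/2-1>0$. By \eqref{eq:monotone}, $\bV/x=\gamma+g$ is nondecreasing, so $Z=\{0,\infty\}$. Finally,
\[
\mu\le\max\{-1,-2-\bU_x\}+\nu/2 .
\]
By the choice of $\nu$, it follows that $d(0)\le-\bV_x(0)+\nu/2<0$ and $d(\infty)\le-1+\nu/2<0$.
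\end{proof}

\end{document}
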